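\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\HH{\mathcal{H}}
\def\PP{\mathcal{P}}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Hypersurfaces on which a positive proportion of spherical harmonics vanish}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A function on the round sphere $S^n$ is invisible to the spherical mean transform with centers on a hypersurface exactly when all its spherical harmonic components vanish there. We show that, unless a connected hypersurface lies in a great sphere, the proportion of harmonics of degree $l$ that vanish on it tends to zero. This settles the positive density form of a question of Bourgain and Rudnick for spheres of all dimensions. The asymptotic proportion is found for every subset of the sphere. The statement does not extend to general real analytic surfaces: on a suitable torus, a third of an orthonormal basis of eigenfunctions vanishes on a curve that is not a geodesic.
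\end{abstract}
\tableofcontents

\section{Introduction}

Common zeros of Laplace eigenfunctions arise both in integral geometry and in spectral theory. In the former, they are the sets of centers from which some function is invisible to spherical means \cite{Agr,AQ,AVZ}. In the latter, they obstruct lower bounds for restrictions of eigenfunctions, and hence the counting of nodal intersections \cite{BR,TZ}. The obvious source of such sets is symmetry, since every odd eigenfunction vanishes on the mirror of a reflection.

Bourgain and Rudnick \cite{BR} asked which hypersurfaces lie in nodal sets of eigenfunctions with arbitrarily large eigenvalues. They proved that on the standard flat two-dimensional torus only segments of closed geodesics do, and they raised the question for the sphere. On $S^2$, already the case of a circle leads to arithmetic problems about Legendre functions \cite{MW}. On $S^n$ with $n\geq3$, there are curved hypersurfaces on which infinitely many harmonics vanish (see \cite{AK,LM} and Section \ref{S:remarks}). The form of the question that can single out mirrors in all dimensions is therefore the following: \emph{on which hypersurfaces can a positive proportion of the eigenfunctions vanish?}

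This form was taken up by Toth and Zelditch \cite{TZ}, whose work is the closest to ours. They exclude such vanishing under dynamical hypotheses. One of these requires that two geodesics leaving a point of the hypersurface in mirror directions almost never come back to it at the same time and place. On the round sphere they always do, so no hypersurface of $S^n$ is covered. One could also bound the number of vanishing harmonics by the multiplicity of a Dirichlet eigenvalue of a nodal domain and apply Ivrii's two-term Weyl law \cite{Ivrii}. This needs the periodic billiard orbits to have measure zero, which is not known in general.

In this paper we answer the question for $S^n$, with no dynamical, convexity or analyticity assumptions. Two steps of the method have parallels in the range descriptions of Agranovsky, Kuchment and Quinto \cite{AKQ}. They convert spherical means into boundary values of eigenfunctions, and they test these in two ways \cite[Theorem 10, conditions 3(b) and 4(b)]{AKQ}. The first test is Green's formula against explicit eigenfunctions, which gives orthogonality conditions. The second is separation of variables, after which a transform has to vanish at the zeros of a divisor. We apply analogous tests along a single great circle, the divisor being the polynomial that defines the hypersurface. Green's formula shows that a beam and its mirror image at a real zero carry the same mass. Separation of variables shows that a non-real zero forbids any mass. Thus mass spreads unchanged through \emph{all} reflections, and on a curved algebraic hypersurface there are too many of them.

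Several ingredients are borrowed. Cancellation at mirror points was used for spherical means in \cite{AQ}, and invariance of semiclassical measures under reflection goes back to \cite{GL}. Complex points of a nodal hypersurface were exploited on tori in \cite{BR}. Gaussian beams \cite{Ralston}, Rellich's identity \cite{HT} and nearly glancing billiard orbits are classical.

Section \ref{S:notions} fixes the notation and collects preliminary facts. The results are stated in Section \ref{S:results}: Theorem \ref{T:main} treats hypersurfaces, Theorem \ref{T:sets} treats arbitrary sets, and Theorem \ref{T:beams} is the estimate behind both. Their proofs occupy Sections \ref{S:proof_main}--\ref{S:proof_beams}. Section \ref{S:general} shows that Theorem \ref{T:main} fails on general manifolds. Two technical lemmas are proved in Section \ref{S:lemmas}, and Section \ref{S:remarks} contains remarks, including what is left open.

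\section{Main notions and preliminary information}\label{S:notions}

Throughout, $S=S^n$ is the unit sphere in $\RR^{n+1}$, with $n\geq2$, and $m=n-1$. The dot product is extended to $\CC^{n+1}$ bilinearly. A \emph{form} is a homogeneous polynomial.

\subsection{Spherical harmonics and spherical means}

Let $\HH_l$ be the space of harmonic forms of degree $l$ with complex coefficients, equipped with the norm of $L^2(S)$. It is an irreducible representation of $O(n+1)$. Its elements satisfy $\Delta_SY=-l(l+n-1)Y$, and $\dim\HH_l\sim 2l^{n-1}/(n-1)!$ (see \cite[Ch.~IV]{SW}). For a set $E\subset S$, put
$$
N_l(E)=\{Y\in\HH_l:\ Y|_E=0\},\qquad \delta_l(E)=\frac{\dim N_l(E)}{\dim\HH_l}.
$$

Let $Rf(x,\rho)$ be the mean of $f\in C(S)$ over the geodesic sphere with center $x$ and radius $\rho$. The component of $f$ in $\HH_l$, evaluated at $x$, is a nonzero multiple of the $l$-th Gegenbauer coefficient of $Rf(x,\cdot)$. Hence $Rf$ vanishes for all centers in $E$ if and only if each component of $f$ lies in the corresponding $N_l(E)$. So $\delta_l(E)$ measures the null space of this transform.

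\subsection{Walls of a set}\label{SS:walls}

Let $Z(E)$ be the Zariski closure of the image of $E$ in $\CC P^n$. A form vanishes on $E$ if and only if it vanishes on $Z(E)$. The irreducible components of $Z(E)$ of dimension $n-1$ will be called the \emph{walls} of $E$.

The points of $E$ lying in a wall are Zariski dense in it. Therefore a wall is the zero set of a real form $P$, irreducible over $\CC$, which has a zero on $S$ where $\nabla P\neq0$. This form divides every element of $N_l(E)$. The wall is \emph{flat} if $\deg P=1$, and \emph{curved} otherwise.

\subsection{Beams along a great circle}\label{SS:beams}

Let $\gamma$ be an oriented great circle. Choose orthonormal coordinates $(x_1,x_2,z)$, with $z\in\RR^m$, such that $\gamma(t)=(\cos t,\sin t,0)$. The point $\gamma(0)$ of the circle can be prescribed. On $S$ we write
$$
x_1+ix_2=re^{it},\qquad r=\sqrt{1-|z|^2}.
$$
In the coordinates $(t,z)$ the area element is $dt\,dz$, and $\Delta_S$ is the sum of $r^{-2}\partial_t^2$ and an operator in $z$ alone.

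A harmonic has \emph{weight} $k$ if it equals $e^{ikt}$ times a function of $z$. The space $\HH_l$ is the orthogonal sum of its weight spaces, $|k|\leq l$.

Let $\PP_j$ be the space of forms of degree $j$ in $z$. For $h\in\PP_j$, $l>2j$ and $k=l-j$, define the \emph{beam}
\begin{equation}\label{E:beam}
B_lh=l^{m/4+j/2}(x_1+ix_2)^k\sum_{s\geq0}
\frac{(-1)^s(x_1^2+x_2^2)^s\,\Delta^sh(z)}{4^s\,s!\,(k+1)\cdots(k+s)} .
\end{equation}

\begin{lemma}\label{L:beam}
The map $B_l$ is an isomorphism of $\PP_j$ onto the space of weight $l-j$ in $\HH_l$. On $S$ one has
$$
B_lh=l^{m/4}e^{i(l-j)t}(\beta_lh)(\sqrt l\,z),
$$
where, setting $\beta_lh(u)=0$ for $|u|>\sqrt l$,
\begin{equation}\label{E:beam_limit}
|\beta_lh(u)|\leq C_he^{-|u|^2/8},\qquad
\beta_lh\to\beta h:=e^{-|u|^2/2}\,e^{-\Delta/4}h
\end{equation}
locally uniformly and in $L^2(\RR^m)$ as $l\to\infty$. The map $\beta$ is injective on $\PP_j$. The spaces $\beta\PP_j$, $j\geq0$, are mutually orthogonal and span a dense subspace of $L^2(\RR^m)$.
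\end{lemma}

\begin{proof}
A form of degree $l$ and weight $k\geq0$ can be written as
$$
(x_1+ix_2)^k\sum_s(x_1^2+x_2^2)^sh_s(z),\qquad h_s\in\PP_{j-2s}.
$$
It is harmonic if and only if $4s(s+k)h_s=-\Delta h_{s-1}$ for all $s\geq1$. This gives the first claim. Substituting $z=u/\sqrt l$ in (\ref{E:beam}) yields
$$
\beta_lh(u)=r^k\sum_s\frac{(-l\,r^2)^s\,\Delta^sh(u)}{4^s\,s!\,(k+1)\cdots(k+s)},
\qquad r^2=1-\frac{|u|^2}{l}.
$$
Here $r^k\leq e^{-|u|^2/4}$ and $r^k\to e^{-|u|^2/2}$, so (\ref{E:beam_limit}) follows. Finally, $\beta$ takes the monomials to nonzero multiples of the Hermite functions, which form an orthogonal basis of $L^2(\RR^m)$.
\end{proof}

We denote by $e_{\gamma,l}$ the normalized beam with $j=0$. It is a multiple of $(x_1+ix_2)^l$, determined by $\gamma$ up to a unimodular factor.

\subsection{Some preliminary results}

Let $d\gamma$ be the invariant probability measure on oriented great circles. By Schur's lemma, every operator $T$ on $\HH_l$ satisfies
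\begin{equation}\label{E:trace}
\frac{\tr T}{\dim\HH_l}=\int\langle Te_{\gamma,l},e_{\gamma,l}\rangle\,d\gamma .
\end{equation}

\begin{lemma}\label{L:orth}
\begin{enumerate}
\item Let $B_lh$ and $\widetilde B_l\tilde h$ be beams along two great circles that are different as sets, with $h$ and $\tilde h$ fixed. Then $\langle B_lh,\widetilde B_l\tilde h\rangle\to0$.
\item Let $\chi_l$ be the character of $\HH_l$. If $w\in O(n+1)$ and $w\neq\pm I$, then $\chi_l(w)=o(\dim\HH_l)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two circles meet in at most two points. Since $|B_lh|$ does not depend on $t$, the $\varepsilon$-balls about these points contribute $O(\varepsilon)$ to the inner product, uniformly in $l$. At every other point one of the beams is exponentially small, uniformly for fixed $\varepsilon$. This proves the first claim.

If $w$ preserved all planes in $\RR^{n+1}$, it would preserve all lines, so $w=\pm I$. Hence, for $w\neq\pm I$, the invariant planes form a proper algebraic subset of the Grassmannian, which has measure zero. The second claim now follows from the first, (\ref{E:trace}) and dominated convergence.
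\end{proof}

The next bound is well known (e.g., \cite{HT}). A proof is included in Section \ref{S:lemmas}.

\begin{lemma}\label{L:rellich}
Let $\Gamma\subset S$ be a smooth hypersurface with unit normal $\nu$, and let $x_0\in\Gamma$. There are a neighborhood $\Gamma_0\subset\Gamma$ of $x_0$ and a constant $C$ such that
$$
\|\partial_\nu Y\|_{L^2(\Gamma_0)}\leq Cl\,\|Y\|\qquad\text{for all } l\geq1 \text{ and } Y\in N_l(\Gamma).
$$
\end{lemma}

\section{Statements of the main results}\label{S:results}

In the first theorem the hypersurface need not be closed, and it may be arbitrarily small. A \emph{great sphere} is the intersection of $S$ with a linear hyperplane.

\begin{theorem}\label{T:main}
Let $\Sigma\subset S^n$, $n\geq2$, be a nonempty connected embedded $C^1$ hypersurface. The following are equivalent:
\begin{enumerate}
\item $\limsup\limits_{l\to\infty}\delta_l(\Sigma)>0$.
\item $\lim\limits_{l\to\infty}\delta_l(\Sigma)=1/2$.
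\item There is an orthonormal basis of $L^2(S^n)$ consisting of Laplace eigenfunctions, ordered by eigenvalue, in which a subsequence of positive upper density vanishes on $\Sigma$.
\item $\Sigma$ is contained in a great sphere.
\end{enumerate}
\end{theorem}

In fact, the proportion can be found for any set. If all walls of $E$ are flat, let $W$ be the group generated by the reflections in them. It is trivial when there are no walls.

\begin{theorem}\label{T:sets}
Let $E\subset S^n$. Suppose that $Z(E)\neq\CC P^n$, that all walls of $E$ are flat, and that $W$ is finite. Then
$$
\delta_l(E)=o(1)+
\begin{cases}
1/|W| & \text{if } -I\notin W,\\
\bigl(1+(-1)^{l+n+1}\bigr)/|W| & \text{if } -I\in W.
\end{cases}
$$
In all other cases, $\delta_l(E)\to0$.
\end{theorem}

Both theorems rest on the following fact: for a curved wall, almost every beam is asymptotically orthogonal to all harmonics that vanish on the wall.

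\begin{theorem}\label{T:beams}
Let $P$ be a real form of degree at least two, irreducible over $\CC$, which has a zero on $S$ where $\nabla P\neq0$. Let $\Pi_l$ be the orthogonal projection of $\HH_l$ onto the subspace of harmonics divisible by $P$. Then, for each integer $M\geq2$,
$$
\limsup_{l\to\infty}\|\Pi_le_{\gamma,l}\|^2\leq\frac1M
$$
whenever the plane of $\gamma$ lies outside a proper algebraic subset of the real Grassmannian, depending on $P$ and $M$. In particular, $\|\Pi_le_{\gamma,l}\|\to0$ for almost every $\gamma$.
\end{theorem}

\section{Proof of Theorem \ref{T:main}}\label{S:proof_main}

In this section we take Theorem \ref{T:sets} for granted.

\subsection{Implications $4\Rightarrow2\Rightarrow3\Rightarrow1$}

If $\Sigma$ lies in a great sphere, it is an open part of it, so $Z(\Sigma)$ is a hyperplane. Then $|W|=2$ and $-I\notin W$, and Theorem \ref{T:sets} gives statement 2.

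Statement 3 follows from statement 2 by completing an orthonormal basis of each $N_l(\Sigma)$ to one of $\HH_l$.

Suppose now that $\delta_l(\Sigma)\to0$. In any orthonormal basis of eigenfunctions, at most $\sum_{l\leq L}\dim N_l(\Sigma)=o(L^n)$ elements of degree at most $L$ vanish on $\Sigma$. The number of elements of degree less than $L$ is of order $L^n$. So statement 3 fails.

\subsection{Implication $1\Rightarrow4$}

By Theorem \ref{T:sets}, $Z(\Sigma)$ is the union of finitely many real hyperplanes and a variety of dimension at most $n-2$. The real points of that variety contain no open part of $\Sigma$. Hence $\Sigma$ lies in the union of the hyperplanes, and every open part of $\Sigma$ contains a smaller one lying in a single hyperplane.

Consider the hyperplane spanned by $x$ and $T_x\Sigma$. It depends continuously on $x\in\Sigma$, and it belongs to our finite list for a dense set of $x$. It therefore belongs to the list for all $x$, and it is constant because $\Sigma$ is connected. \qed

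\section{Proof of Theorem \ref{T:sets}}\label{S:proof_sets}

If $Z(E)=\CC P^n$, then $N_l(E)=0$ for all $l$. So we assume that $Z(E)\neq\CC P^n$.

\subsection{The case of a curved wall}

Let $P$ define a curved wall. By Section \ref{SS:walls}, $P$ satisfies the hypotheses of Theorem \ref{T:beams}, and $N_l(E)$ lies in the range of $\Pi_l$. Formula (\ref{E:trace}) gives
$$
\delta_l(E)\leq\int\|\Pi_le_{\gamma,l}\|^2\,d\gamma .
$$
The right hand side tends to zero by Theorem \ref{T:beams} and dominated convergence.

\subsection{The case of flat walls}

A harmonic form vanishes on a hyperplane if and only if it is odd under the reflection in it. Indeed, if it vanishes there, then its even part is harmonic and has zero Cauchy data. So the harmonics vanishing on all the walls form the space
$$
A_l=\{Y\in\HH_l:\ wY=\det(w)\,Y\ \text{ for all } w\in W\}.
$$
The other components of $Z(E)$ have dimension at most $n-2$, so their Hilbert functions are $O(l^{n-2})$. Hence
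$$
\dim N_l(E)=\dim A_l+O(l^{n-2}).
$$

If $W$ is finite, then $\dim A_l=|W|^{-1}\sum_{w\in W}\det(w)\chi_l(w)$. By Lemma \ref{L:orth}, only $w=\pm I$ contribute to the main term. Since $\det(-I)\chi_l(-I)=(-1)^{l+n+1}\dim\HH_l$, the stated formula follows.

If $W$ is infinite, choose $w_1,\dots,w_M\in W$ with $w_i\neq\pm w_j$ for $i\neq j$. The operator $T=M^{-1}\sum_i\det(w_i)\,w_i$ is the identity on $A_l$. By Lemma \ref{L:orth},
$$
\dim A_l\leq\tr T^*T=\bigl(M^{-1}+o(1)\bigr)\dim\HH_l .
$$
As $M$ is arbitrary, $\delta_l(E)\to0$. \qed

\section{Proof of Theorem \ref{T:beams}}\label{S:proof_beams}

Given a sequence of harmonics divisible by $P$, we proceed in four steps:
\begin{itemize}
\item we attach a mass to each great circle, the total mass being at most one;
\item we show that a circle on which $P$ has a simple non-real zero has no mass;
\item we show that reflection at a simple real zero preserves the mass;
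\item we show that a generic circle starts arbitrarily long chains of complex reflections.
\end{itemize}

\subsection{The mass of a great circle}

Fix a sequence $Y_l\in\HH_l$ with $\|Y_l\|\leq1$, each term divisible by $P$. To avoid repeated passage to subsequences, fix also a free ultrafilter on the set of degrees, and write $\Lim$ for the limit along it. Every bounded sequence in a Hilbert space has a weak $\Lim$.

Let $\gamma$ be an oriented great circle, with coordinates as in Section \ref{SS:beams}. Decompose $Y_l$ by weights:
\begin{equation}\label{E:weights}
Y_l=\sum_{j=0}^{2l}Y_{l,j},\qquad
Y_{l,j}=l^{m/4}e^{i(l-j)t}\phi_{l,j}(\sqrt l\,z).
\end{equation}
Then $2\pi\sum_j\|\phi_{l,j}\|^2_{L^2(\RR^m)}=\|Y_l\|^2\leq1$.

For fixed $j$ and large $l$, Lemma \ref{L:beam} gives $\phi_{l,j}=\beta_lh_{l,j}$ with $h_{l,j}\in\PP_j$. The sequence $h_{l,j}$ is bounded, because $\beta_l$ converges on the finite-dimensional space $\PP_j$ to an injective map. Hence
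$$
\phi_j=\Lim\phi_{l,j}\in\beta\PP_j
$$
exists in the norm of $L^2(\RR^m)$, and the $\phi_j$ are mutually orthogonal. Put $\phi=\sum_j\phi_j$. Then
\begin{equation}\label{E:pairing}
\Lim\langle Y_l,B_lh\rangle=2\pi\langle\phi,\beta h\rangle
\qquad\text{for all } j \text{ and } h\in\PP_j .
\end{equation}
We define the \emph{mass} of $\gamma$ by
$$
\mu(\gamma)=2\pi\|\phi\|^2=\sum_{j\geq0}\Lim\|Y_{l,j}\|^2 .
$$
The last expression shows that it does not depend on the choice of coordinates.

\begin{lemma}\label{L:total}
If $\gamma_1,\dots,\gamma_M$ are pairwise different as sets, then $\sum_i\mu(\gamma_i)\leq1$.
\end{lemma}

\begin{proof}
Fix $J$. Let $v_{i,l}$ be the sum of the terms with $j\leq J$ in the decomposition (\ref{E:weights}) along $\gamma_i$. Put $v_l=\sum_iv_{i,l}$ and $a=\sum_i\Lim\|v_{i,l}\|^2$.

Since $\langle Y_l,v_{i,l}\rangle=\|v_{i,l}\|^2$, we have $\Lim\langle Y_l,v_l\rangle=a$. By Lemma \ref{L:orth}, $\Lim\|v_l\|^2=a$. Thus $a\leq\sqrt a$, that is, $a\leq1$. Now let $J\to\infty$.
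\end{proof}

\subsection{Non-real zeros: separation of variables}

\begin{lemma}\label{L:complex}
If the trigonometric polynomial $P(\gamma(t))$ has a simple zero $t_0\in\CC\setminus\RR$, then $\mu(\gamma)=0$.
\end{lemma}

\begin{proof}
Since $P$ is real, we may assume that $\operatorname{Im}t_0<0$. By the implicit function theorem, there is a continuous complex-valued function $\tau(z)$, defined for small real $z$, such that
$$
\tau(0)=t_0,\qquad P\bigl(r\cos\tau(z),\,r\sin\tau(z),\,z\bigr)=0 .
$$
After shrinking its domain, $|e^{-i\tau(z)}|\leq\theta$ for some $\theta<1$.

The expansion (\ref{E:weights}) is an identity between trigonometric polynomials in $t$, so it holds for complex $t$ too. As $P$ divides $Y_l$, the sum vanishes at $t=\tau(z)$. Therefore, on any fixed ball in $\RR^m$ and for large $l$,
$$
\sum_{j=0}^{2l}e^{-ij\tau(u/\sqrt l)}\,\phi_{l,j}(u)=0 .
$$
The $j$-th term has $L^2$ norm at most $\theta^j$ on that ball, so we may take $\Lim$ term by term. The ball being arbitrary, we get
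$$
\sum_{j\geq0}e^{-ijt_0}\phi_j=0\quad\text{in }L^2(\RR^m).
$$
The terms are mutually orthogonal. Hence every $\phi_j$ is zero.
\end{proof}

\subsection{Real zeros: orthogonality conditions}

Let $P(\gamma(t))$ have a simple real zero, which we place at $t=0$. Put $x_0=\gamma(0)$ and $b=\gamma'(0)$. Near $x_0$, the zeros of $P$ on $S$ form a smooth hypersurface $\Gamma$ transversal to $\gamma$. Let $\nu$ be its unit normal field, oriented so that $b\cdot\nu_0>0$, where $\nu_0=\nu(x_0)$. The \emph{mirror circle} $\gamma^*$ is the oriented great circle that leaves $x_0$ in the direction
$$
b^*=b-2(b\cdot\nu_0)\nu_0 .
$$

\begin{lemma}\label{L:mirror}
$\mu(\gamma^*)=\mu(\gamma)$.
\end{lemma}

\begin{proof}
We will express $\mu(\gamma)$ through the normal derivatives of $Y_l$ on $\Gamma$, in a way that does not distinguish $b$ from $b^*$.

{\bf 1. Green's formula.} Take $\Gamma$ to be a graph $\{t=\tau(z),\ |z|<\delta\}$, where now $\tau$ is real and $\tau(0)=0$. Choose $\delta$ so small that Lemma \ref{L:rellich} applies on all of it. Cut the tube $|z|<\delta$ along $\Gamma$, obtaining the domain
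$$
D=\{(t,z):\ |z|<\delta,\ \tau(z)<t<\tau(z)+2\pi\}.
$$
Fix $h\in\PP_j$, and let $v=B_lh$ and $k=l-j$. In $D$ we have
$$
\bigl(\Delta_S+l(l+n-1)\bigr)(t\bar v)=-2ik\,r^{-2}\bar v .
$$

Apply Green's formula in $D$ to $Y_l$ and $t\bar v$. On the two copies of $\Gamma$, the function $Y_l$ vanishes, the exterior normals are opposite, and the values of $t$ differ by $2\pi$. On $|z|=\delta$, the functions $v$ and $\nabla v$ are $O(e^{-cl})$ by (\ref{E:beam}), while $Y_l$ and $\nabla Y_l$ grow at most polynomially in $l$. Thus
$$
-2ik\int_Dr^{-2}\,Y_l\,\bar v=-2\pi\int_\Gamma\partial_\nu Y_l\;\bar v+o(1).
$$
By (\ref{E:beam_limit}), $\|(r^{-2}\mathbf 1_D-1)v\|_{L^2(S)}\to0$. Since also $k/l\to1$, we arrive at the orthogonality relation
\begin{equation}\label{E:green}
\langle Y_l,B_lh\rangle=\frac{\pi}{il}\int_\Gamma\partial_\nu Y_l\;\overline{B_lh}+o(1).
\end{equation}

{\bf 2. Rescaling the boundary data.} Let $T=T_{x_0}\Gamma$. Parametrize $\Gamma$ near $x_0$ by the inverse of the orthogonal projection onto $T$:
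$$
x(y)=x_0+y+O(|y|^2),\qquad y\in T,\ |y|<\delta'.
$$
Define
$$
g_l(y)=l^{-1-m/4}\,e^{-i\sqrt l\;b\cdot y}\,(\partial_\nu Y_l)\bigl(x(y/\sqrt l)\bigr)
\qquad\text{for } |y|<\delta'\sqrt l,
$$
and $g_l=0$ elsewhere. By Lemma \ref{L:rellich}, the sequence $g_l$ is bounded in $L^2(T)$. Let $g$ be its weak $\Lim$. It does not depend on $\delta'$.

The coordinates $(t,z)$ of the point $x(y)$ have expansions
$$
t=b\cdot y+q(y)+O(|y|^3),\qquad z=Ay+O(|y|^2).
$$
Here $q$ is a real quadratic form, and $A$ is the orthogonal projection of $T$ onto the $z$-space. Both spaces are hyperplanes in $x_0^\perp$, with unit normals $\nu_0$ and $b$. So $|\det A|=b\cdot\nu_0>0$, and $|z|\geq c|y|$ if $\delta'$ is small.

By (\ref{E:beam_limit}) and dominated convergence,
$$
l^{-m/4}e^{-i\sqrt l\;b\cdot y}\,(B_lh)\bigl(x(y/\sqrt l)\bigr)\longrightarrow e^{iq(y)}(\beta h)(Ay)
\quad\text{in }L^2(T),
$$
the left hand side being cut off to $|y|<\delta'\sqrt l$. The same holds after multiplication by the Jacobian of the parametrization at $y/\sqrt l$, which is bounded and tends to $1$. The part of $\Gamma$ outside this parametrization contributes $o(1)$ to (\ref{E:green}), because $B_lh$ is exponentially small there. Taking $\Lim$ in (\ref{E:green}) and using (\ref{E:pairing}), we obtain
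$$
2\pi\langle\phi,\beta h\rangle=\frac{\pi}{i}\int_Tg(y)\,e^{-iq(y)}\,\overline{(\beta h)(Ay)}\,dy .
$$

{\bf 3. Comparing the two circles.} The functions $\beta h$ span a dense subspace of $L^2(\RR^m)$. Hence the last identity means that
$$
2i\,|\det A|\,\phi(Ay)=g(y)e^{-iq(y)} .
$$
Taking norms gives
\begin{equation}\label{E:mass}
\mu(\gamma)=2\pi\|\phi\|^2=\frac{\pi\,\|g\|^2_{L^2(T)}}{2\,|b\cdot\nu_0|}.
\end{equation}
Now repeat the argument for $\gamma^*$. The normal $\nu$ is replaced by $-\nu$, while $b^*\cdot y=b\cdot y$ for $y\in T$. So $g$ is replaced by $-g$. Since $|b^*\cdot\nu_0|=|b\cdot\nu_0|$, the right hand side of (\ref{E:mass}) is unchanged.
\end{proof}

\subsection{Chains of complex reflections}

Let $\mathrm{Gr}$ be the Grassmannian of two-dimensional subspaces of $\CC^{n+1}$. We identify the plane of a great circle with its complexification. A point $x$ of a plane $L\in\mathrm{Gr}$ will be called \emph{admissible} if
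$$
x\cdot x=1,\qquad P(x)=0,\qquad \nabla P(x)\cdot\nabla P(x)\neq0,
$$
and the linear function $\xi\mapsto\xi\cdot\nabla P(x)$ does not vanish identically on $L$. For such $x$, define the reflection
$$
s_x\xi=\xi-2\,\frac{\xi\cdot\nabla P(x)}{\nabla P(x)\cdot\nabla P(x)}\,\nabla P(x).
$$
By Euler's identity, $x\cdot\nabla P(x)=0$, so $s_x$ fixes $x$.

A \emph{chain of length $M$} is a sequence of pairwise different planes $L_1,\dots,L_M$ such that $L_{i+1}=s_{x_i}L_i$ for some admissible points $x_i\in L_i$. Let $\mathcal C_M\subset\mathrm{Gr}$ be the set of first terms of such chains.

The curvature of the wall enters only through the next lemma, whose proof is postponed to Section \ref{S:lemmas}.

\begin{lemma}\label{L:glancing}
The set $\mathcal C_M$ is nonempty for every $M$.
\end{lemma}

\begin{lemma}\label{L:generic}
The set $\mathcal C_M$ contains all real planes outside a proper algebraic subset of the real Grassmannian.
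\end{lemma}

\begin{proof}
Let $x\in L$ be admissible. The differentials of $x\cdot x$ and $P$ at $x$ are independent on $L$: the first is nonzero on the vector $x$, while the second is zero on $x$ and nonzero on $L$. By the implicit function theorem, every nearby complex plane has a nearby admissible point. So $\mathcal C_M$ is open in the usual topology of $\mathrm{Gr}$. It is nonempty by Lemma \ref{L:glancing}.

Chains, together with their points $x_i$, are defined by polynomial equations and inequations. By Chevalley's theorem, projections of constructible sets are constructible \cite[Ch.~2]{Mumford}. Hence $\mathcal C_M$ is constructible.

A constructible subset of the irreducible variety $\mathrm{Gr}$ either lies in a proper subvariety or contains the complement of one. The first alternative is impossible for a nonempty open set. It remains to note that the real planes are Zariski dense in $\mathrm{Gr}$.
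\end{proof}

\subsection{End of the proof}

Let the plane $L_1$ of $\gamma$ belong to $\mathcal C_M$. Fix a chain $L_1,\dots,L_M$ with its points $x_i$; a priori, it may be complex. Suppose that
$$
\|\Pi_le_{\gamma,l}\|^2\geq c>1/M
$$
for an infinite set of degrees $l$. Choose the ultrafilter to contain this set. Put $Y_l=\Pi_le_{\gamma,l}/\|\Pi_le_{\gamma,l}\|$ for these degrees, and $Y_l=0$ for the others. Then
$$
\mu(\gamma)\geq\Lim|\langle Y_l,e_{\gamma,l}\rangle|^2\geq c .
$$

We claim that each $L_i$ is the plane of a real oriented great circle $\gamma_i$ with $\mu(\gamma_i)=\mu(\gamma)$. This is true for $i=1$. Assume it for some $i<M$.

Since $x_i\in L_i$ and $x_i\cdot x_i=1$, we have $x_i=\gamma_i(t_0)$ for some $t_0\in\CC$. The vectors $x_i$ and $\gamma_i'(t_0)$ span $L_i$, so admissibility gives $\gamma_i'(t_0)\cdot\nabla P(x_i)\neq0$. Thus $t_0$ is a simple zero of $P(\gamma_i(t))$. Since $\mu(\gamma_i)>0$, Lemma \ref{L:complex} shows that $t_0$ is real. Then $L_{i+1}$ is the plane of the mirror circle $\gamma_{i+1}=\gamma_i^*$ at $x_i$, and $\mu(\gamma_{i+1})=\mu(\gamma_i)$ by Lemma \ref{L:mirror}. This proves the claim.

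We have found $M$ different great circles of total mass at least $Mc>1$, contrary to Lemma \ref{L:total}. Hence the bound of the theorem holds whenever $L_1\in\mathcal C_M$, and Lemma \ref{L:generic} gives the first assertion. The second follows by discarding a set of measure zero for each $M$. \qed

\section{The case of general manifolds}\label{S:general}

One might expect that, on every closed real analytic manifold, a hypersurface on which a positive proportion of eigenfunctions vanish is totally geodesic. This is false. The example uses only the double multiplicity of Bloch waves.

\begin{theorem}\label{T:torus}
Let $N\geq3$ be odd, and let $a$ be a positive real analytic function of period one. Equip the torus $(\RR/N\ZZ)\times(\RR/2\pi\ZZ)$ with the metric $dx^2+a(x)^2dy^2$. Then for every $x_0$ there is an orthonormal basis of real Laplace eigenfunctions such that, among its elements with eigenvalue at most $\lambda$, a proportion at least
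$$
\frac{N-1}{2N}+o(1),\qquad\lambda\to\infty,
$$
vanish on the curve $x=x_0$. This curve is not a geodesic if $a'(x_0)\neq0$.
\end{theorem}

\begin{proof}
The space $L^2$ is the orthogonal sum of the subspaces
$$
V_k=\{u:\ u(x+1,y)=e^{2\pi ik/N}u(x,y)\},\qquad |k|\leq(N-1)/2 .
$$
Each $V_k$ is the space of sections of a flat line bundle over the quotient by the shift $x\mapsto x+1$. By Weyl's law on that quotient, each carries an asymptotic proportion $1/N$ of the spectrum.

Let $k>0$. Then $V_k$ has an orthonormal basis of eigenfunctions $X(x)e^{ipy}$, $p\in\ZZ$, where
$$
-a^{-1}(aX')'+p^2a^{-2}X=\lambda X .
$$
We use the same functions $X$ for $p$ and $-p$, and we multiply each by a unimodular constant so that $X(x_0)$ is real. The equation has real coefficients. Hence the functions $\overline X(x)e^{ipy}$ form an orthonormal basis of $V_{-k}$, with the same eigenvalues.

Replace each such pair by the orthonormal pair
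$$
\sqrt2\,(\operatorname{Re}X)\,e^{ipy},\qquad \sqrt2\,(\operatorname{Im}X)\,e^{ipy}.
$$
The second function vanishes for $x=x_0$. Thus each of the $(N-1)/2$ positive values of $k$ supplies a proportion $1/N$ of vanishing eigenfunctions. Replacing $e^{\pm ipy}$ by normalized cosines and sines, and choosing a real basis of eigenfunctions in $V_0$, makes the whole basis real.

Finally, the geodesic curvature of the curve $x=x_0$ is $|a'(x_0)|/a(x_0)$.
\end{proof}

\section{Proofs of some lemmas}\label{S:lemmas}

\subsection{Proof of Lemma \ref{L:rellich}}

Choose a neighborhood $U$ of $x_0$ in $S$ that $\Gamma$ divides into two parts. Choose a smooth real vector field $X$, compactly supported in $U$, with $X\cdot\nu\geq0$ on $\Gamma$ and $X\cdot\nu=1$ on a neighborhood $\Gamma_0$ of $x_0$.

It suffices to treat real $Y$. With $\lambda=l(l+n-1)$, Rellich's identity reads
\begin{multline*}
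\operatorname{div}\bigl(2(XY)\nabla Y-|\nabla Y|^2X+\lambda Y^2X\bigr)\\
=2\langle\nabla_{\nabla Y}X,\nabla Y\rangle+\bigl(\lambda Y^2-|\nabla Y|^2\bigr)\operatorname{div}X .
\end{multline*}
Integrate it over the part of $U$ for which $\nu$ is the exterior normal. On $\Gamma$ we have $Y=0$ and $\nabla Y=(\partial_\nu Y)\nu$. So the left hand side gives $\int_\Gamma(X\cdot\nu)(\partial_\nu Y)^2$. The right hand side gives at most $C\lambda\|Y\|^2$, because $\|\nabla Y\|^2=\lambda\|Y\|^2$. \qed

\subsection{Proof of Lemma \ref{L:glancing}}

We construct a real chain from a nearly glancing billiard orbit. Let $\Gamma$ be the smooth hypersurface of $S$ on which $P=0$ and $\nabla P\neq0$. It is nonempty by hypothesis.

The second fundamental form of $\Gamma$ in $S$ does not vanish identically. Otherwise $\Gamma$ would contain an open part of a great sphere, and $P$ would have a linear factor. So there are a point $x_*\in\Gamma$ and a unit vector $b_*\in T_{x_*}\Gamma$ such that
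$$
\operatorname{Hess}f(b_*,b_*)<0,
$$
where $f$ is the signed distance to $\Gamma$ near $x_*$, with a suitable choice of sign.

Let $x\in\Gamma$ and a unit vector $b\in T_xS$ be close to $x_*$ and $b_*$. Suppose that $\alpha=b\cdot\nabla f(x)$ is positive and small. Along the great circle $\gamma$ leaving $x$ in the direction $b$,
$$
f(\gamma(t))=\alpha t-\kappa t^2+O(t^3),
$$
and this expansion may be differentiated. Here $\kappa$ lies between two fixed positive constants, and the remainder is uniform. Hence $f(\gamma(t))$ has a simple zero at $t=\alpha/\kappa+O(\alpha^2)$, where its derivative is $-\alpha+O(\alpha^2)$.

Let $x'$ be the corresponding point of $\Gamma$, and let $b'$ be the reflected direction there. The point $x'$ is admissible for the plane of $\gamma$, and
$$
b'\cdot\nabla f(x')=\alpha+O(\alpha^2),\qquad
|x'-x|+|b'-b|=O(\alpha),\qquad
(x'-x)\cdot b_*>0 .
$$

Start at $x_0=x_*$ with the direction $\sqrt{1-\alpha^2}\,b_*+\alpha\nabla f(x_*)$. If $\alpha$ is small enough, the step just described can be carried out $M$ times. It produces points $x_0,\dots,x_M\in\Gamma$ within $O(\alpha)$ of $x_*$. They are pairwise different, since $x_i\cdot b_*$ increases with $i$. The planes $L_i=\operatorname{span}(x_{i-1},x_i)$ satisfy $L_{i+1}=s_{x_i}L_i$.

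Suppose that $L_i=L_j$ with $i<j$. Then the three zeros $x_{i-1},x_i,x_j$ of $f$ lie on an arc of one great circle, of length $O(\alpha)$, whose direction is within $O(\alpha)$ of $b_*$. But $f$ is strictly concave along such an arc, a contradiction. So $L_1,\dots,L_M$ is a chain. \qed

\section{Final remarks}\label{S:remarks}

\begin{itemize}

\item For $n\geq3$, ``a positive proportion'' cannot be weakened to ``infinitely many'' in Theorem \ref{T:main}. To recall the standard example, put $u=x_1+ix_2$ and $v=x_3+ix_4$. Consider the span of the polynomials
$$
(uv)^kF(|u|^2,|v|^2,x_5,\dots,x_{n+1}),\qquad k\geq0,
$$
with $F$ antisymmetric in its first two arguments. They vanish on the curved cone $|u|=|v|$. The span is invariant under the Laplacian, which commutes with the rotations of $u$ and $v$ and with their interchange. Comparing dimensions in degrees $l$ and $l-2$ shows that the number of independent harmonics of degree $l$ in it is at least the coefficient of $s^l$ in
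$$
\frac{s^2}{(1-s^2)(1-s^4)(1-s)^{n-3}} .
$$
So for this cone $\delta_l\geq c/l$ for even $l\geq2$.

\item Our proof gives no rate of decay of $\delta_l$. It also does not decide whether a curve in $S^2$ that is not part of a great circle can be nodal for a sparse infinite sequence of harmonics. That is the question of \cite{BR} in its original form.

\item Theorem \ref{T:sets} also counts range conditions. Let $P$ be as in Theorem \ref{T:beams}, of degree $d$. The restrictions of all forms of degree $l$ to its zero set in $S$ make up a space of dimension $\binom{l+n}{n}-\binom{l+n-d}{n}$. Inside it, the restrictions of $\HH_l$ are cut out by
$$
\bigl(d-2+o(1)\bigr)\,\frac{l^{n-1}}{(n-1)!}
$$
independent linear conditions. Thus the restriction map has asymptotically maximal rank.

\item Theorem \ref{T:main} passes to spherical space forms $S^n/G$. Their eigenfunctions lift to a positive proportion of the spherical harmonics, by Weyl's law. So a connected $C^1$ hypersurface of $S^n/G$ on which a positive proportion of eigenfunctions vanish is totally geodesic.

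\item Lemma \ref{L:mirror} alone would not suffice for the proof. A great circle and its mirror image may each meet the wall in just one antipodal pair of real points, and then real reflections produce only these two circles. Lemma \ref{L:complex} removes such circles in general position, and it allows the glancing orbits of Lemma \ref{L:glancing} to be continued algebraically to almost every circle that carries mass. It is also essential that $P$ is real: the complex form $x_1+ix_2$ divides all harmonics of positive weight.

\end{itemize}

\end{document}
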